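\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cL}{\mathcal{L}}

\title{\textbf{Parameters for which the higher Lawrence representations are reducible}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \hrule
\section*{Abstract}
The Lawrence-Krammer representation is the member $k=2$ of Lawrence's family $L_{n,k}$ of representations of the braid group on $n$ strands. Levaillant and Wales found the complex parameters at which it is reducible, assuming that the Iwahori-Hecke algebra is semisimple. For $n\geq 12$ we solve this problem for every $k$ and all nonzero complex parameters, roots of unity included: $L_{n,k}$ is reducible exactly when an explicit product vanishes. For $n\geq 6$ the same criterion holds outside a finite set of parameters for each $k$, and this set is empty when $k\leq5$. For $n\leq 5$ the criterion is false.\\
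\hrule

\section{Introduction}
\subsection{Introduction and main results}
In \cite{La}, Lawrence attached to each integer $k\geq1$ a two-parameter representation $L_{n,k}$ of the braid group $B_n$, of degree $\binom{n+k-2}{k}$. The first is the reduced Burau representation and the second is the Lawrence-Krammer representation. In what follows the parameters $q$ and $t$ are nonzero complex numbers. We write
$$[a]=1+t+\dots+t^{a-1},\qquad [a]!=[1]\cdots[a],\qquad (x)_a=\prod_{i=0}^{a-1}(1-xt^i),$$
and we set
$$\Delta_{n,k}=[k]!\;(q)_k\;(q^nt^{k-1})_k .$$
Call $(q,t)$ \emph{exceptional for $k$} if $k\geq6$, the order $N$ of $t$ satisfies $k<N\leq k^3/8$, and $-q$ has order at most $kN$. Each $k$ has finitely many exceptional pairs, and they are pairs of roots of unity.

\begin{theo}(Main theorem)\label{main}\hfill\\
Let $k\geq2$, and assume $q\neq1$ if $k=2$. Suppose that one of the following holds:
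\begin{itemize}
\item[(a)] $n\geq12$;
\item[(b)] $n\geq6$ and $(q,t)$ is not exceptional for $k$;
\item[(c)] $n\geq4$ and $k=2$.
\end{itemize}
Then $L_{n,k}$ is reducible if and only if $\Delta_{n,k}=0$.
\end{theo}

The next result says what remains true for all $n$, and shows that the bound $6$ cannot be lowered.

\begin{theo}\label{second}\hfill\\
If $n\geq3$ and $\Delta_{n,k}\neq0$, then $L_{n,k}$ is completely reducible. If $n\in\{3,4,5\}$, $t=1$ and $q=e^{\pi i/3}$, then $\Delta_{n,k}\neq0$ for all $k$, but $L_{n,k}$ is reducible for all large $k$.
\end{theo}

The parameters $\mathsf l,\mathsf r$ of Levaillant and Wales \cite{LW} are given by $q=\mathsf r^{-2}$ and $t=\mathsf r^3/\mathsf l$, and they too assume $q\neq1$. The equation $\Delta_{n,2}=0$ then reads $\mathsf l\in\{\mathsf r,-\mathsf r^3,\mathsf r^{3-2n},\pm\mathsf r^{3-n}\}$. So case (c) is their theorem for $n\geq4$ without its semisimplicity hypothesis. We claim no novelty for $k=2$, because Rui and Si \cite{RS} computed the Gram determinants of all cell modules of the BMW algebras. See also \cite{Le,HS} for this case, and Formanek \cite{Fo} for $k=1$.

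For $k\geq3$, the results we know of are sufficient conditions for irreducibility. Chen \cite{Ch} announced it for multiplicatively independent parameters, and Jackson and Kerler \cite{JK} proved it over the field of rational functions. Lacabanne, Tubbenhauer and Vaz \cite{LTV} proved it, even for the pure braid group, when the quantum parameter is not a root of unity (or is classical) and the highest weights are sufficiently generic. They also suggested extending Formanek's criterion to the higher representations. Theorem~\ref{main} is such an extension.

\subsection{The method}
When $\Delta_{n,k}=0$ we exhibit an invariant subspace. For the converse, a generator of $B_n$ has eigenvalues $\mu_j=(-q)^jt^{\binom j2}$, $0\leq j\leq k$. If they are distinct, an operator of rank one settles the question. When $k\geq3$ they can coincide in ways that no Casimir operator accounts for, and at roots of unity one value can be repeated many times.

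For $t\neq1$ we show that such coincidences are sparse. It follows that $L_{n,k}$ is generated by very few monomials, and that there are no unexpected invariant vectors once there are enough strands. Comparing two overlapping copies of $B_{m-1}$ in $B_m$ then shows that every endomorphism of $L_{n,k}$ is scalar. Finally, the decomposition theorem shows that $L_{n,k}$ is completely reducible. The value $t=1$ is handled with reflection groups.

\subsection{Definitions}
Let $V_{n,k}$ be the complex vector space with basis the monomials $v_\ba=v_{a_1}\cdots v_{a_n}$, where $a_p\geq0$ and $a_1+\dots+a_n=k$. Juxtaposition denotes the tensor product. The generator $\sigma_p$ acts in positions $p,p+1$ by
\begin{equation}\label{R}
\sigma(v_iv_j)=\sum_{l=0}^i\binom{i+j-l}{j}_{\!t}\,(qt^j)^l\,(qt^j)_{i-l}\;v_{i+j-l}v_l ,
\end{equation}
where the binomial coefficient is Gaussian. We regard $B_m$ as the subgroup generated by $\sigma_1,\dots,\sigma_{m-1}$. Put $a_{<p}=a_1+\dots+a_{p-1}$ and $v_{-1}=0$. The map
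$$E:V_{n,k}\to V_{n,k-1},\qquad Ev_\ba=\sum_p t^{a_{<p}}v_{\ba-e_p},$$
commutes with $B_n$, and $L_{n,k}$ is its kernel. These are the formulas of \cite[\S2--3]{JK}, with their parameters $\mathsf s,\mathsf q$ given by $q=\mathsf s^{-2}$, $t=\mathsf q^2$. We have rescaled $v_\ba$ by $\mathsf s^{\sum pa_p}\,t^{\sum_{p<p'}a_pa_{p'}}$ and $E$ by a constant. The link with Lawrence's homological definition is recalled in Fact~\ref{Martel}.

The elements of $L_{n,k}$ are exactly the vectors
\begin{equation}\label{hat}
\hat z=\sum_{i\geq0}(-1)^it^{\binom i2}\,v_i\,(E^iz),\qquad z\in V_{n-1,k}.
\end{equation}
The isomorphism $z\mapsto\hat z$ intertwines $\sigma_p$ with $\sigma_{p+1}$. By a dimension count, $E$ is onto. The line $L_{2,j}$ is spanned by $y_j=\widehat{v_j}$, and the coefficient of $v_0v_j$ in $\sigma y_j$ shows that $\sigma y_j=\mu_jy_j$.

\section{The representation}
In this section we assume $[k]!\,(q)_k\neq0$, and all degrees are at most $k$.

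\subsection{The form and the Casimir operator}
In the basis $x_a=[a]!\,v_a$, formula \eqref{R} takes its known stochastic form (see \cite{Bi2,KMMO}):
\begin{equation}\label{Rx}
\sigma(x_ix_j)=\sum_{l=0}^i\binom{i}{l}_{\!t}\,(qt^j)^l\,(qt^j)_{i-l}\;x_{i+j-l}x_l .
\end{equation}
In particular $\sigma(x_0x_j)=x_jx_0$. Write $\one=x_0\cdots x_0$ and $u_a=x_0\cdots x_0x_a$. Let $\varepsilon$ be the linear form equal to $1$ on every $x_\ba$. On $V_{n,a}$ it equals $E^a/[a]!$, so it is invariant.

Define a nondegenerate symmetric form by making the monomials orthogonal, with
$$\langle x_\ba,x_\ba\rangle^{-1}=\prod_p q^{(p-1)a_p}(q)_{a_p}/[a_p]!\,.$$
The coefficient in \eqref{Rx}, divided by $\langle x_ix_j,x_ix_j\rangle$, equals
$$q^{j+l}t^{jl}\,(q)_i(q)_{i+j-l}\big/\big([j]!\,[l]!\,[i-l]!\big).$$
This is unchanged when $(i,j)$ and $(i+j-l,l)$ are exchanged, so each $\sigma_p$ is self-adjoint. The adjoint of $E$ is
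$$Fx_\ba=\sum_p q^{p-1}t^{a_{<p}}(1-qt^{a_p})\,x_{\ba+e_p},$$
and it commutes with $B_n$. By looking at the largest first index, we see that $F$ is injective and that its image meets $x_0V_{n-1,a}$ trivially. On $V_{n,a}$ we have
\begin{equation}\label{EF}
EF-tFE=1-q^nt^{2a},
\end{equation}
because the terms involving two different positions cancel and the others telescope.

Let $C=t^{-a}\big([a](1-q^nt^{a-1})-FE\big)$ on $V_{n,a}$. This operator is self-adjoint. It commutes with $B_n$ and, by \eqref{EF}, with $E$. It acts on $L_{n,j}$ by $\gamma_j=t^{-j}[j](1-q^nt^{j-1})$, so its eigenvalues on $V_{n,a}$ are $\gamma_0,\dots,\gamma_a$. For $j<j'$,
\begin{equation}\label{gamma}
\gamma_{j'}-\gamma_j=t^{-j'}[j'-j]\,(1-q^nt^{j+j'-1}).
\end{equation}
Hence, if $\Delta_{n,k}\neq0$, then $L_{n,k}$ is a generalized eigenspace of $C$, and so is an orthogonal direct summand of $V_{n,k}$.

\subsection{The action on two strands}
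Let $n=2$. In the basis $x_ix_{r-i}$ of $V_{2,r}$, the operator $C$ is tridiagonal, and all entries next to the diagonal are nonzero. Therefore
$$V_{2,r}\cong\C[z]/(\Pi_r),\qquad \Pi_r=\prod_{j\leq r}(z-\gamma_j),$$
with $C$ acting as $z$, and $x_ix_{r-i}$ corresponding to a polynomial of degree exactly $i$. Since $\sigma$ commutes with $C$, we have $\sigma=f(C)$ for a polynomial $f$. As $E$ is onto, the same $f$ serves for all $r\leq k$, and $f(\gamma_j)=\mu_j$.

Let $s(r)$ be the largest dimension of an eigenspace of $\sigma$ on $V_{2,r}$. Thus $s(r)=\max_\mu\deg\gcd(\Pi_r,f-\mu)$, which is nondecreasing in $r$. By \eqref{Rx}, $\sigma(x_rx_0)$ involves $x_{r-1}x_1$. Hence
\begin{equation}\label{three}
x_0x_r,\quad \sigma(x_0x_r),\quad\sigma^2(x_0x_r)\quad\text{are linearly independent when } r\geq2 .
\end{equation}
In particular $s(r)=1$ for $r\leq2$.

Let $S_\mu$ be the set of $j\leq k$ such that $\mu_j=\mu$ and $\gamma_j\notin\{\gamma_0,\dots,\gamma_{j-1}\}$.

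\begin{Lemma}\label{sparse}
Suppose $t\neq1$.
\begin{itemize}
\item[(i)] $\gcd(\Pi_r,f-\mu)$ is the product of the $z-\gamma_j$ with $j\in S_\mu$ and $j\leq r$.
\item[(ii)] Distinct elements of $S_\mu$ differ by at least $3$. Hence $s(r)\leq 1+r/3$.
\item[(iii)] If $S_\mu$ contains $j<j+g<j+g+h$, then $t$ has finite order $N$ with $k<N\leq(g+h)^3/8$, and $(q,t)$ is exceptional for $k$.
\end{itemize}
\end{Lemma}
\noindent\textbf{Proof.} As $[k]!\neq0$, the order of $t$ exceeds $k$. By \eqref{gamma}, the roots of $\Pi_r$ are at most double. Suppose $\gamma_j=\gamma_{j'}$ with $j<j'$, and let $q$ vary while $t$ is fixed. The polynomial $f$ can be chosen holomorphic in $q$. The function $\gamma_{j'}-\gamma_j$ has a simple zero at our value of $q$. So does $\mu_{j'}-\mu_j$, because $\mu_{j'}/\mu_j$ is a constant times $q^{j'-j}$. The limit of their quotient is $f'(\gamma_j)$, which is therefore nonzero. This gives (i).

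If $\mu_j=\mu_{j+1}$ then $q^2t^{2j}=1$, and if $\mu_j=\mu_{j+2}$ then $q^2t^{2j+1}=1$. In both cases the corresponding $\gamma$'s coincide by \eqref{gamma}. This gives (ii).

In (iii) we have $1=(\mu_{j+g+h}/\mu_{j+g})^g(\mu_{j+g}/\mu_j)^{-h}=t^{gh(g+h)/2}$. Moreover $6\leq g+h\leq k$, and $(-q)^g$ is a power of $t$. $\;\square$

\subsection{Generators}
Call $x_\ba$ \emph{reduced} if $a_p<s(a_p+a_{p+1})$ for all $p<n$.

\begin{Lemma}\label{gen}
The reduced monomials generate $V_{n,a}$ as a $B_n$-module. If $t\neq1$, a reduced monomial satisfies $a_{p+1}\geq2a_p$ for all $p<n$.
\end{Lemma}
\noindent\textbf{Proof.} For every $\mu$, the polynomials of degree less than $s(r)$ span $\C[z]/(\Pi_r,f-\mu)$. By Nakayama's lemma, the $x_ix_{r-i}$ with $i<s(r)$ generate $V_{2,r}$ over $\C[\sigma]$. So a monomial that is not reduced lies in the submodule generated by lexicographically smaller ones. The second assertion follows from Lemma~\ref{sparse}(ii). $\;\square$

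\section{Reducibility of the representation}
Here $k\geq3$ and $n\geq6$, or else $k=2$, $n\geq4$ and $q\neq1$. We show that $L_{n,k}$ is reducible when $\Delta_{n,k}=0$. The subspaces used come from the familiar degenerations of Verma modules; compare \cite[\S5]{JK}.

\subsection{The cases $[k]!=0$ and $(q)_k=0$}
Suppose first that $t$ has order $h$ with $2\leq h\leq k$, and put $\omega(\ba)=\sum_p\lfloor a_p/h\rfloor$. The coefficient $\binom{j+u}{j}_t$ vanishes unless $\lfloor(j+u)/h\rfloor=\lfloor j/h\rfloor+\lfloor u/h\rfloor$. So by \eqref{R} the $\sigma_p$ do not increase $\omega$, and the monomials with $\omega<\lfloor k/h\rfloor$ span an invariant subspace $U$. It contains the following nonzero vector of $L_{n,k}$, in which the factor $y_{k-h}$ is omitted when $k=h$:
$$y=y_{h-1}\,y_1\,y_{k-h}\,v_0\cdots v_0 .$$
It does not contain $\hat z$ for $z=v_kv_0\cdots v_0$. Hence $U\cap L_{n,k}$ is nonzero and proper.

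Suppose next that $qt^{h-1}=1$ with $1\leq h\leq k$. Now let $\omega(\ba)$ be the number of $p$ with $a_p\geq h$. As $(qt^j)_u=0$ when $j<h\leq j+u$, the $\sigma_p$ again do not increase $\omega$. Let $U$ be spanned by the monomials with $\omega<\min(3,\lfloor k/h\rfloor)$. By \eqref{hat}, $U$ does not contain $L_{n,k}$. It contains $y$ if $h\geq2$. If $h=1$, then $k\geq3$ and it contains $y_kv_0\cdots v_0$. Again $L_{n,k}$ is reducible.

\subsection{The case $(q^nt^{k-1})_k=0$}
We may now assume $[k]!\,(q)_k\neq0$. Let $q^nt^{k+j-1}=1$ with $0\leq j<k$. For $z\in L_{n,j}$, induction from \eqref{EF} gives
$$EF^iz=[i](1-q^nt^{2j+i-1})F^{i-1}z .$$
So $F^{k-j}$ embeds $L_{n,j}$ in $L_{n,k}$, and $0<\dim L_{n,j}<\dim L_{n,k}$.

\section{Proof of the main theorem}
From now on $\Delta_{n,k}\neq0$. It remains to prove irreducibility.

\subsection{The case $k=2$}
The following is a variant of \cite[Proposition 1]{LW} and of James' submodule theorem. It applies when $k\leq2$, and so proves case (c).

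\begin{Proposition}\label{rankone}
If $s(k)=1$, then $L_{n,k}$ is irreducible.
\end{Proposition}
\noindent\textbf{Proof.} The operator $Z=\prod_{j<k}(\sigma_1-\mu_j)$ kills $V_{2,r}$ for $r<k$. On $V_{2,k}$ it is nonzero, since $\sigma$ has a minimal polynomial of degree $k+1$ there, and its image lies in $\ker E$. So on $V_{n,k}$ it is a nonzero multiple of $z\mapsto\langle z,y\rangle y$, where $y=y_kv_0\cdots v_0$.

The only reduced monomial of $V_{n-1,k}$ is $u_k$. By Lemma~\ref{gen} and \eqref{hat}, $y$ generates $L_{n,k}$. A proper submodule of $L_{n,k}$ is therefore orthogonal to $y$, hence to all of $L_{n,k}$, hence is zero. $\;\square$

\subsection{The case $t=1$}\label{tone}
Read $x_\ba$ as the commutative monomial $X_1^{a_1}\cdots X_n^{a_n}$. Then \eqref{Rx} is a linear substitution and $E=\sum\partial/\partial X_p$. So $L_{n,k}=\mathrm{Sym}^kU$, where $U=L_{n,1}$. We have $q\neq1$ and $q^n\neq1$, so $U$ is irreducible by Proposition~\ref{rankone}. Each $\sigma_p$ acts on $U$ as a pseudo-reflection of determinant $-q\neq-1$. A pseudo-reflection that permutes the summands of a direct sum nontrivially exchanges two lines and has determinant $-1$. So $U$ is primitive.

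Let $n\geq6$, and let $\mathfrak g$ be the Lie algebra of the Zariski closure of the image of $B_n$ in $GL(U)$. Suppose $\mathfrak g$ consists of scalars. Then the image is finite modulo scalars. So $-q$ is a root of unity other than $\pm1$, and the image is finite. This is impossible, because a finite primitive reflection group of rank at least $5$ has only reflections of order $2$ \cite{ST}.

Hence $\mathfrak g$ does not commute with some $\sigma_p$. If $q=-1$, then $\sigma_p-1\in\mathfrak g$. Otherwise $\mathfrak g$ meets an eigenspace of $\mathrm{Ad}\,\sigma_p$ for one of the eigenvalues $(-q)^{\pm1}$. Either way $\mathfrak g$ contains an element of rank one. By Clifford's theorem and primitivity, $U$ is isotypic under $\mathfrak g$, so it is irreducible under $\mathfrak g$.

By \cite[Theorem 1.4]{Ka}, an irreducible semisimple Lie subalgebra of $\mathrm{End}(U)$ normalized by a pseudo-reflection of determinant other than $-1$ is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$. This applies to $[\mathfrak g,\mathfrak g]$. Both algebras act irreducibly on $\mathrm{Sym}^kU$, so $L_{n,k}$ is irreducible.

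\subsection{Invariant vectors when $t\neq1$}
In this subsection and the next, $t\neq1$. The space $V_{m,b}$ always has the invariant vector $F^b\one$ and the invariant form $\varepsilon$. By self-adjointness, its spaces of invariant vectors and of invariant linear forms have the same dimension. Let $d_m$ be the least $b\leq k$ for which this dimension exceeds $1$, with $d_m=\infty$ if there is none. We have $d_2\geq3$.

We need a contiguity relation for the $q$-Hahn polynomials \cite[\S14.6]{KLS}. Let $H_{\alpha,r}$ act on functions on $\{0,\dots,r\}$ by
\begin{align*}
H_{\alpha,r}\chi(i)={}&t^{i-r}[r-i](1-\alpha t^i)\big(\chi(i)-\chi(i+1)\big)\\
&+\alpha t^{i-1-r}[i](1-qt^{r-i})\big(\chi(i)-\chi(i-1)\big).
\end{align*}
Identify a linear form $\chi$ on $V_{2,r}$ with the function $i\mapsto\chi(x_ix_{r-i})$. Then $H_{q,r}\chi=\chi\circ C$. For $j\leq r$, let $Q_j^r$ be the eigenfunction of $H_{q,r}$ with eigenvalue $\gamma_j$ and $Q_j^r(0)=1$. It is computed by a three-term recurrence with nonzero leading coefficients, so it depends continuously on $(q,t)$. Note that $Q^r_0=1$.

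\begin{Lemma}\label{hahn}
Let $1\leq j\leq b$, $H=H_{qt,b-1}$ and $\gamma'_j=t^{-j}[j](1-q^2t^j)$. Then $(H-\gamma'_j)(H-\gamma'_{j-1})$ kills the function $i\mapsto Q^b_j(i+1)$. If $j<b$, it also kills $Q_j^{b-1}$.
\end{Lemma}
\noindent\textbf{Proof.} By continuity we may take $(q,t)$ generic. The operator $H_{\alpha,r}$ is self-adjoint for the weight
$$w_{\alpha,r}(i)=\alpha^{-i}(\alpha)_i(q)_{r-i}\big/\big([i]!\,[r-i]!\big).$$
It sends $t^{-ji}$ to $t^{-j}[j](1-\alpha qt^{j-1})\,t^{-ji}$ plus lower powers of $t^{-i}$. So its eigenfunctions are the orthogonal polynomials in $t^{-i}$ for this weight.

Now $w_{qt,b-1}(i)$ is proportional both to $(t^{-i}-q)\,w_{q,b-1}(i)$ and to $(t^{-i}-t)\,w_{q,b}(i+1)$, and the latter vanishes at $i=-1$. Hence both functions of the lemma are polynomials of degree $j$ in $t^{-i}$ that are orthogonal, for $w_{qt,b-1}$, to all polynomials of degree at most $j-2$. So they are combinations of the eigenfunctions of $H$ of degrees $j$ and $j-1$. $\;\square$

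\begin{Proposition}\label{step}
Let $m\geq2$. If $b=d_{m+1}$ is finite, then $d_m\leq\min(b,\,2s(b)-1)$. In particular $d_m\leq d_{m+1}$.
\end{Proposition}
\noindent\textbf{Proof.} Put $e=\min(b,2s(b)-1)$ and suppose $d_m>e$. Let $\phi$ be an invariant linear form on $V_{m+1,b}$. After subtracting a multiple of $\varepsilon$, we may assume $\phi(u_b)=0$. We show that $\phi=0$, which contradicts the choice of $b$. Define
$$\phi_0(i)=\phi(x_0^{m-1}x_ix_{b-i}),\qquad \phi_1(i)=\phi(x_1x_0^{m-2}x_ix_{b-1-i}).$$
Since $d_m>e$,
\begin{equation}\label{low}
\phi(z\,x_{b-i})=\phi_0(i)\,\varepsilon(z)\qquad\text{for } z\in V_{m,i}\text{ and } i\leq e .
\end{equation}
So the function $\psi(i)=\phi_0(i+1)-\phi_1(i)$ on $\{0,\dots,b-1\}$ vanishes for $i<e$.

The forms $\phi_0$ and $\phi_1$ are $\sigma$-invariant. By Lemma~\ref{sparse}(i) they are combinations of the $Q^b_j$, respectively the $Q_j^{b-1}$, with $j\in S_1\cap[0,b]$. This set contains $0$, and $H$ kills constants. By Lemma~\ref{hahn}, $\psi$ is killed by a monic polynomial in $H$ of degree at most $2s(b)-1$.

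If $e=b$, then $\psi=0$. Otherwise $(H^i\psi)(0)=0$ for $i<2s(b)-1$, because $H$ is tridiagonal, and hence for all $i$. The entries of $H$ just above the diagonal are nonzero, so $\psi=0$ again. Thus $\phi_1(i)=\phi_0(i+1)$ for all $i$.

By \eqref{Rx}, a $\sigma$-invariant form $\chi$ on $V_{2,r}$ satisfies $\chi(i)=\sum_{l\leq i}c_{il}\,\chi(r-l)$ with $c_{ii}\neq0$. So $\chi$ vanishes on $[0,i]$ if and only if it vanishes on $[r-i,r]$. Suppose $\phi_0$ vanishes on $[0,i]$, with $i<b$. Then $\phi_0$ vanishes on $[b-i,b]$. So $\phi_1$ vanishes on $[b-1-i,b-1]$, hence on $[0,i]$, and $\phi_0(i+1)=0$. As $\phi_0(0)=0$, we get $\phi_0=0$.

Finally, a reduced monomial has $a_1+\dots+a_m\leq2a_m\leq2s(b)-2$. By \eqref{low}, $\phi$ vanishes on it. By Lemma~\ref{gen}, $\phi=0$. $\;\square$

\begin{Proposition}\label{numbers}
If $s(k)\leq2$, then $d_4=\infty$, and every reduced monomial of $V_{n,k}$ has $a_1+\dots+a_{n-1}\leq1$. In all cases $d_8=\infty$, and every reduced monomial has $a_1+\dots+a_{n-3}\leq1$.
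\end{Proposition}
\noindent\textbf{Proof.} We first check that $d_3\geq4$. Proposition~\ref{step} gives $d_3\geq3$. Let $k\geq3$ and let $\phi$ be an invariant form on $V_{3,3}$. As $d_2\geq3$,
$$\phi(x_0x_1x_2)=\phi(x_1x_0x_2)=\phi(x_1x_1x_1)=\phi(x_0x_2x_1).$$
Since $\sigma(x_1x_2)=(1-qt^2)x_3x_0+qt^2x_2x_1$, this common value is also $\phi(x_0x_3x_0)=\phi(x_0x_0x_3)$. The only possible reduced monomials are $x_0x_0x_3$ and $x_0x_1x_2$. So $\phi$ is a multiple of $\varepsilon$, and $d_3\geq4$.

If $s(k)\leq2$, a finite $d_4$ would force $d_3\leq3$. Also a reduced monomial has $a_p\leq1$ for $p<n$, and $a_{p+1}\geq2a_p$. This settles the case $s(k)\leq2$.

Let $s(k)\geq3$. Let $G$ be the least length of an interval containing three elements of one set $S_\mu$. By Lemma~\ref{sparse}, $G\geq6$ and $k<G^3/8$. Moreover
$$s(r)>a\quad\Longrightarrow\quad r\geq\lambda(a):=G\lfloor a/2\rfloor+3\,(a\bmod2).$$

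Suppose $d_8$ is finite. Proposition~\ref{step} gives $d_{m+1}\geq\lambda(\lfloor d_m/2\rfloor)$ for $m\leq7$, and so $d_4\geq G$. The resulting lower bounds for $d_4,\dots,d_8$ are $6,9,12,18,27$ when $G=6$, and $7,10,17,28,49$ when $G=7$. When $G\geq8$, put $g=\lfloor G/4\rfloor\geq2$. Then $d_m\geq4x$ implies $d_{m+1}\geq Gx\geq4gx$. So $d_8\geq Gg^4$, and $8g^4\geq(4g+3)^2\geq G^2$. In every case $d_8\geq G^3/8>k$, a contradiction.

Suppose now that the last four indices $b_1,\dots,b_4$ of a reduced monomial are all at least $2$. We have $b_i+b_{i+1}\geq\lambda(b_i)\geq\frac G2(b_i-1)+3$, and $\lambda(a)-a$ is increasing. Hence
$$b_1+b_2\geq G,\qquad b_2\geq G-2,\qquad b_3\geq\tfrac12(G^2-5G+10),$$
and therefore
$$k\geq G+\tfrac G4(G^2-5G+8)=\tfrac18G^3+\tfrac G8(G-4)(G-6)\geq\tfrac18G^3 .$$
This is a contradiction. So $a_{n-3}\leq1$, and the earlier indices vanish. $\;\square$

\subsection{Homomorphisms when $t\neq1$}
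Let $\epsilon_1,\dots,\epsilon_m$ be the monomials of $V_{m,1}$, with $x_1$ in position $p$ in $\epsilon_p$. They are the translates of $u_1$ obtained by moving $x_1$ to the left, and $E\epsilon_p=\one$.

\begin{Lemma}\label{burau}
Let $m\geq3$ and $d_{m-1}=\infty$. The $B_m$-maps $V_{m,1}\to V_{m,b}$ are spanned by $F^{b-1}$ and $F^bE$. The $B_m$-maps $V_{m,b}\to V_{m,1}$ are spanned by $E^{b-1}$ and $FE^b$. Negative powers are omitted.
\end{Lemma}
\noindent\textbf{Proof.} The two assertions are adjoint, so we prove the first. A map $P$ is determined by $Pu_1$. This vector is $B_{m-1}$-invariant, so it is a combination of the $b+1$ vectors $(F^i\one)x_{b-i}$. That settles $b\leq1$.

Let $b\geq2$. Modulo the image of $F$, each $(F^i\one)x_{b-i}$ is a multiple of $u_b$. So $Pu_1\equiv cu_b$ for a scalar $c$. The element $R=(\sigma_{m-1}-1)(\sigma_{m-1}+q)$ kills $V_{m,1}$. By \eqref{three}, $Ru_b$ is a nonzero vector of $x_0V_{m-1,b}$, so it is not in the image of $F$. Hence $c=0$ and $P=FP'$ for a $B_m$-map $P'$. We conclude by induction on $b$. $\;\square$

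\begin{Lemma}\label{key}
Let $m\geq4$ and $d_{m-2}=\infty$. Let $P:V_{m,a}\to V_{m,b}$ be a $B_m$-map with $Pu_a=0$. Then $P\psi=0$ for every $B_{m-1}$-map $\psi:V_{m-1,1}\to V_{m,a}$.
\end{Lemma}
\noindent\textbf{Proof.} Let $B'$ be the braid group on the strands $2,\dots,m$. It is conjugate to $B_{m-1}$, so it suffices to treat $B'$-maps $\psi$. Below, $\one$, $\epsilon_p$, $E$ and $F$ refer to $m-1$ strands. Put
$$y=\epsilon_1-\epsilon_2,\qquad y'=\epsilon_{m-1}-\epsilon_1,\qquad\eta=\epsilon_2^*-q\,\epsilon_1^* .$$
Then $Ey=Ey'=0$ and $\eta(F\one)=0$. Number coordinates from $0$. Define maps $\iota_0:\C^{a+1}\to V_{m,a}$ and $\iota_y,\iota_{y'}:\C^a\to V_{m,a}$ by
$$\iota_0(e_i)=x_{a-i}(F^i\one),\qquad\iota_y(e_i)=x_{a-1-i}(F^iy),\qquad\iota_{y'}(e_i)=x_{a-1-i}(F^iy').$$
For $z=\sum_jz_jx_j\in V_{m,a}$, define
$$\rho_0(z)=\big(\varepsilon(z_j)\big)_{0\leq j\leq a},\qquad\rho_1(z)=\big(\eta(E^{a-1-j}z_j)\big)_{0\leq j<a}.$$
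We use the same symbols in degree $b$.

Apply $d_{m-1}=\infty$ and Lemma~\ref{burau} to $B'$ for the $\iota$'s, and to $B_{m-1}$ for the $\rho$'s. We obtain matrices $P_0,P_1,P^0,P^1$ such that
\begin{equation}\label{nat}
P\iota_0=\iota_0P_0,\quad P\iota_y=\iota_yP_1,\quad P\iota_{y'}=\iota_{y'}P_1,\quad\rho_0P=P^0\rho_0,\quad\rho_1P=P^1\rho_1 .
\end{equation}
Here the terms $F^iE$ of Lemma~\ref{burau} disappear on $y$ and $y'$, and the terms $FE^i$ disappear under $\eta$.

The largest last index occurring in $F^i\one$ or in $F^iy$ is $i$. The corresponding part is a nonzero multiple of $x_0^{m-2}x_i$, respectively of $(x_1x_0-x_0x_1)x_0^{m-4}x_i$. The largest last index in $F^iy'$ is $i+1$, and the corresponding part is a nonzero multiple of $x_0^{m-2}x_{i+1}$. Since $\eta(\epsilon_1)=-q$ and $\eta(\epsilon_2-\epsilon_3)=1$, we get the following.
\begin{itemize}
\item $\rho_0\iota_0$ and $\rho_1\iota_y$ are upper triangular and invertible.
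\item $\rho_1\iota_0$ sends $e_i$ into the span of $e_0,\dots,e_i$, with nonzero coefficient of $e_i$ if $i<a$.
\item $\rho_0\iota_{y'}$ sends $e_i$ into the span of $e_0,\dots,e_{i+1}$, with nonzero coefficient of $e_{i+1}$. In particular it is injective.
\end{itemize}
Consequently the endomorphism
$$\Gamma=(\rho_0\iota_0)^{-1}(\rho_0\iota_{y'})(\rho_1\iota_y)^{-1}(\rho_1\iota_0)$$
of $\C^{a+1}$ sends $e_i$, for $i<a$, to a nonzero multiple of $e_{i+1}$ plus earlier basis vectors. So $e_0$ is a cyclic vector for $\Gamma$. By \eqref{nat}, $P_0\Gamma=\Gamma P_0$.

Now $\iota_0(e_0)=\sigma_1\cdots\sigma_{m-1}u_a$, so $P_0e_0=0$. Hence $P_0=0$. Then $P^0=0$, and so $\rho_0P=0$.

Let $\psi$ be a $B'$-map. By Lemma~\ref{burau},
$$P\psi(z)=\sum_i\xi_i\,x_{b-1-i}(F^iz)+\sum_i\xi'_i\,x_{b-i}(F^iEz)$$
for some vectors $\xi,\xi'$. Apply $\rho_0$. Taking $z=y'$ gives $\rho_0\iota_{y'}\xi=0$, so $\xi=0$. Taking $z=\epsilon_1$ then gives $\rho_0\iota_0\xi'=0$, so $\xi'=0$. $\;\square$

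\begin{Proposition}\label{descent}
Let $m>r\geq3$ and $d_{r-1}=\infty$. A $B_m$-map $P:V_{m,a}\to V_{m,b}$ with $Pu_a=0$ kills every monomial with $a_1+\dots+a_r\leq1$.
\end{Proposition}
\noindent\textbf{Proof.} Let $Y_{m,a}\subseteq V_{m,a}$ be spanned by the vectors $(F^iz)\,x_{a_{r+1}}\cdots x_{a_m}$ of degree $a$, where $z\in V_{r,0}$ or $z\in V_{r,1}$. We show that $P$ kills $Y_{m,a}$, by induction on $m$ and then on $a$. The case $a=0$ is trivial. For $m=r+1$, the space $Y_{m,a}$ is a sum of images of $B_r$-maps from $V_{r,1}$, and Lemma~\ref{key} applies.

Let $m>r+1$. The vector $F(z\,x_j)-(Fz)\,x_j$ is a nonzero multiple of $z\,x_{j+1}$, and $F$ preserves the family of spaces $Y$. By induction on the last index,
$$Y_{m,a}=Y_{m-1,a}\,x_0+F\,Y_{m,a-1}.$$
The $B_{m-1}$-map $z\mapsto P(z\,x_0)$ takes values in a direct sum of modules $V_{m-1,b'}$. It kills $u_a\in V_{m-1,a}$, because $P\sigma_{m-1}u_a=0$. So $P$ kills the first summand.

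The vector $Fu_{a-1}$ is $B_{m-1}$-invariant, so it lies in the image of the $B_{m-1}$-map $z\mapsto\varepsilon(z)Fu_{a-1}$ on $V_{m-1,1}$. By Lemma~\ref{key}, $PFu_{a-1}=0$. So $PF$ kills $Y_{m,a-1}$. $\;\square$

\begin{Proposition}\label{schur}
Let $t\neq1$, and assume (a) or (b) of Theorem~\ref{main}. Then $\mathrm{End}_{B_n}(L_{n,k})=\C$.
\end{Proposition}
\noindent\textbf{Proof.} In case (a), take $r=9$. In case (b), Lemma~\ref{sparse} gives $s(k)\leq2$, and we take $r=5$. By Proposition~\ref{numbers}, $d_{r-1}=\infty$, and every reduced monomial of $V_{n,k}$ has $a_1+\dots+a_r\leq1$. By Proposition~\ref{descent} and Lemma~\ref{gen}, an endomorphism of the $B_n$-module $V_{n,k}$ that kills $u_k$ is zero.

Let $\pi$ be the orthogonal projection of $V_{n,k}$ onto $L_{n,k}$. Then $T\mapsto T\pi u_k$ embeds $\mathrm{End}_{B_n}(L_{n,k})$ in the space of $B_{n-1}$-invariant vectors of $L_{n,k}$. By \eqref{hat} and $d_{n-1}=\infty$, that space is a line. $\;\square$

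\subsection{Complete reducibility and end of the proof}
Hodge theory is a known source of semisimplicity for braid group representations; see for instance \cite{Go}. We use three published results.

Let $D$ be a closed disc, and let $X$ be the space of $k$-element subsets of $D$ that avoid $n$ fixed interior punctures. Let $\cL$ be the rank one local system on $X$ with monodromy $q$ when a point circles a puncture, and $-t$ for a half twist of two points.

\begin{Fact}[Martel \cite{Ma}; see also \cite{Bi1}]\label{Martel}
Over the ring of Laurent polynomials, the locally finite homology of $X$ with coefficients in $\cL^{-1}$ is free and concentrated in degree $k$. There it is isomorphic to the $B_n$-module $L_{n,k}$. Hence $L_{n,k}^*\cong H^k_c(X;\cL)$ for all nonzero complex $q,t$.
\end{Fact}
\noindent Reversing the orientation convention inverts both parameters, which does not affect the condition $\Delta_{n,k}\neq0$.

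\begin{Fact}[Salvetti \cite{Sa}; see \cite{CMS}]\label{Salvetti}
Consider an Artin group of type $A$ or $B$ acting on $\C$. Let the half twists act by $-t$, and the extra generator of type $B$ by $\alpha$. The cohomology is computed by a complex with basis $e_J$, indexed by the sets $J$ of generators, in which $\delta e_J=\sum_{g\notin J}\pm(W_{J\cup g}/W_J)\,e_{J\cup g}$ with simplicial signs. Here $W_J$ is the product, over the components of $J$, of $[i]!$ for type $A_{i-1}$ and $[i]!\,(\alpha)_i$ for type $B_i$.
\end{Fact}
\noindent If there is at least one generator and no $W_J$ vanishes, a rescaling turns this complex into the augmented complex of a simplex. So all the cohomology vanishes.

\begin{Fact}[Decomposition theorem; Mochizuki \cite{Mo}, see also \cite{BW}]\label{DT}
The derived direct image of a semisimple perverse sheaf under a proper morphism of complex algebraic varieties is a direct sum of shifted semisimple perverse sheaves.
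\end{Fact}

\begin{Proposition}\label{semisimple}
If $\Delta_{n,k}\neq0$, then $L_{n,k}$ is completely reducible.
\end{Proposition}
\noindent\textbf{Proof.} Let $j:X\to\mathrm{Sym}^kD$ be the inclusion. A point outside $X$ has a basis of neighbourhoods whose intersections with $X$ are products of configuration spaces of discs, half discs and once-punctured discs. These are classifying spaces of Artin groups of types $A$ and $B$, and at least one of the groups is nontrivial. Since $[k]!\,(q)_k\neq0$, Fact~\ref{Salvetti} and the K\"unneth formula give $j_!\cL=Rj_*\cL$. As $\mathrm{Sym}^kD$ is compact, the natural map $H^k_c(X;\cL)\to H^k(X;\cL)$ is an isomorphism.

Let $M$ be the variety of $n$-element subsets of $\C$. Let $p:\mathcal X\to M$ be the bundle whose fibre over $Z$ consists of the $k$-element subsets of $\C\setminus Z$. The local system $\cL$ extends to $\mathcal X$, with trivial monodromy for half twists of punctures. Up to a character, the monodromy of $R^kp_*\cL$ is the representation $H^k(X;\cL)\cong L_{n,k}^*$.

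Embed $\mathcal X$ in $M\times\mathrm{Sym}^k\mathbb P^1$ by a map $\bar\jmath$. The local analysis is as before, with one more puncture at $\infty$. A point circling $\infty$ goes backwards around the $n$ punctures and the other $k-1$ points, so there $\alpha=q^{-n}t^{2-2k}$. The condition $(\alpha)_k\neq0$ is equivalent to $(q^nt^{k-1})_k\neq0$. Hence $\bar\jmath_!\cL=R\bar\jmath_*\cL$. Up to a shift, this complex is the intermediate extension of $\cL$, which is a simple perverse sheaf.

Apply Fact~\ref{DT} to the projection onto $M$. The cohomology sheaves of $Rp_*\cL$ are local systems, so they are semisimple. $\;\square$\\

Section 3 proves one direction of Theorem~\ref{main}. For the other, Proposition~\ref{rankone} covers $k=2$, and \S\ref{tone} covers $t=1$. In the remaining cases, $L_{n,k}$ is completely reducible by Proposition~\ref{semisimple} and has only scalar endomorphisms by Proposition~\ref{schur}. So it is irreducible. $\;\square$

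\section{Failure of the criterion when $n\leq5$}
The first assertion of Theorem~\ref{second} is Proposition~\ref{semisimple}. Let $3\leq n\leq5$, $t=1$ and $q=e^{\pi i/3}$. Then $\Delta_{n,k}=k!\,(1-q)^k(1-q^n)^k\neq0$.

On $L_{n,1}$, each $\sigma_p$ is a reflection whose eigenvalue $-q$ has order $3$. By Coxeter's theorem \cite{Co}, the quotient of $B_n$ by the relations $\sigma_p^3=1$ is finite for $n\leq5$. So all the representations $L_{n,k}=\mathrm{Sym}^kL_{n,1}$ factor through one finite group. Their degrees tend to infinity, so they are reducible for all large $k$. $\;\square$

\section{Conclusion and future developments}
Theorem~\ref{main} gives the complete list of reducible specializations for all $k\geq3$ when $n\geq12$, and for $3\leq k\leq5$ when $n\geq6$. We conjecture that the criterion holds for all $k\geq3$ and $n\geq6$, which would be optimal by Theorem~\ref{second}. We have not proved this when $6\leq n\leq11$ and $(q,t)$ is exceptional for $k$. In those finitely many cases for each $k$, Proposition~\ref{semisimple} reduces the question to computing the commutant. For $n\leq5$ and $k\geq3$, a full list must contain further parameters, such as those of Section 5, and we have not determined it.

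\end{document}
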